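\documentclass[11pt,oneside]{amsart}

\usepackage{amssymb,amsmath,amsthm,tikz}

\newtheorem{lemma}{Lemma}
\newtheorem{teo}[lemma]{Theorem}

\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\sz}{\mathrm{pr}}
\newcommand{\D}{\Delta}

\title{Characterizing hyperbolic spaces via right triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Frigerio and Sisto proved that a geodesic space is hyperbolic as soon as the Rips constant of its triangles is asymptotically less than $1/32$ of their perimeter. We give a shorter, self-contained proof, which works with $1/30$ in place of $1/32$. We reduce the problem to right triangles, where two applications of the Rips condition are enough.

The same argument yields their characterization of real trees, again with $1/30$, and lowers from $30$ to $14$ the constant in their version of Bonk's criterion on detours.
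\end{abstract}

\maketitle

\section{Preliminaries and statements}

Throughout, $(X,d)$ is a geodesic metric space, not assumed to be proper or complete. We write $[x,y]$ for a geodesic segment from $x$ to $y$, possibly reduced to a point, and $\D(x,y,z)$ for a triangle with sides $[x,y]$, $[y,z]$, $[z,x]$. The perimeter of a triangle $\D$ is $\sz(\D)$, and the closed $r$-neighbourhood of a set $A$ is $N_r(A)$. Segments are compact, so the distance from a point to a finite union of segments is always attained.

\subsection{Hyperbolic spaces and real trees}

The \emph{Rips constant} $\delta(\D)$ of a triangle is the least $\delta\geq 0$ such that each side lies in the closed $\delta$-neighbourhood of the union of the other two. The space $X$ is \emph{$\delta$-hyperbolic} if all its triangles have Rips constant at most $\delta$. It is \emph{hyperbolic} if this holds for some $\delta$, and a \emph{real tree} if this holds for $\delta=0$. Following~\cite{FS}, for $t\geq 0$ we put
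$$
\Omega_X(t)=\sup\{\delta(\D):\ \D\subseteq X,\ \sz(\D)\leq t\}.
$$

\subsection{The main results}

In Section~\ref{main:sec} we prove the following two statements.

\begin{teo}\label{main:teo}
A geodesic space $X$ is hyperbolic if and only if
$$
\limsup_{t\to\infty}\frac{\Omega_X(t)}{t}<\frac1{30}.
$$
More precisely, if $T\geq 0$ and $\Omega_X(t)<t/30$ for all $t>T$, then $X$ is $(2T/7)$-hyperbolic.
\end{teo}

\begin{teo}\label{tree:teo}
A geodesic space $X$ is a real tree if and only if $\Omega_X(t)<t/30$ for all $t>0$.
\end{teo}

Since $\Omega_X$ is bounded for a hyperbolic space and vanishes for a real tree, these results contain Theorems~1 and~2 of Frigerio and Sisto~\cite{FS}, where the conditions are $\limsup_{t\to\infty}\Omega_X(t)/t<1/32$ and $\sup_{t>0}\Omega_X(t)/t<1/32$ respectively.

The existence of some positive threshold is due to Gromov~\cite{Gro}, whose argument relies on conformal geometry. Gilman~\cite[Theorem~8]{Gil} obtained a related criterion for finitely generated groups, by reducing it to a theorem on triangulations of cycles. The proof in~\cite{FS} is elementary. It starts from a triangle that almost realizes a large value of $\Omega_X$ and follows a point through five auxiliary triangles, excluding the unwanted sides along the way. The proof below follows a point through two triangles, both of whose other sides are acceptable at each step. It needs no almost extremal triangle, and so it has no error terms.

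Two of our ingredients are borrowed. Splitting a triangle at the point of a side closest to the opposite vertex is how Masur and Minsky show that stability of quasi-geodesics implies hyperbolicity~\cite[Lemma~6.2 of the arXiv version]{MM}. Building a path around the point of a geodesic that lies farthest from a given curve is a step in the usual proof of the Morse lemma, see~\cite[Theorem~III.H.1.7]{BH}; a similar construction appears in~\cite{FS}. What we add is that, for a right triangle, this path can be coned off from a single nearby point (Lemma~\ref{key:lemma}). No result from these sources is used in Section~\ref{main:sec}.

\subsection{Detours}

For $t>0$, a path is a \emph{$t$-detour} if some geodesic with the same endpoints contains a point at distance at least $t$ from the path. Let $G_X(t)\in(0,\infty]$ be the infimum of the lengths of $t$-detours. Bonk~\cite{Bonk} proved that $X$ is hyperbolic if and only if $G_X(t)/t\to\infty$ as $t\to\infty$, and it is shown in~\cite{FS} that $\liminf_{t\to\infty} G_X(t)/t>30$ already suffices. In Section~\ref{detour:sec} we read off the following from the proof of Theorem~\ref{main:teo}.

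\begin{teo}\label{detour:teo}
A geodesic space $X$ is hyperbolic if and only if
$$
\liminf_{t\to\infty}\frac{G_X(t)}{t}>14.
$$
\end{teo}

\subsection{Optimal constants}

We do not claim that $1/30$ is sharp. The Euclidean plane shows that the best constants in Theorems~\ref{main:teo} and~\ref{tree:teo} are at most $\frac12\bigl(\frac{\sqrt5-1}{2}\bigr)^{5/2}\approx 0.15$, see~\cite{FS}.

\section{The main argument}\label{main:sec}

\begin{defn}
A triangle $\D(a,p,c)$, with vertices in this order, is \emph{right} if $p$ is a point of $[a,p]$ closest to $c$. Its \emph{legs} are $[a,p]$ and $[p,c]$, and its \emph{hypotenuse} is $[a,c]$. Its \emph{width} is the maximal distance of a point of the hypotenuse from the union of the legs.
\end{defn}

We first observe that a geodesic can pass from one leg to the other only near the corner.

\begin{lemma}\label{corner:lemma}
Let $\D(a,p,c)$ be a right triangle and let $D\geq0$. If a geodesic $\sigma\subseteq N_D([a,p]\cup[p,c])$ meets both $N_D([a,p])$ and $N_D([p,c])$, then $d(p,\sigma)\leq 3D$.
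\end{lemma}

\begin{proof}
The two neighbourhoods are closed and $\sigma$ is connected, so some $m\in\sigma$ is within $D$ of a point $e\in[a,p]$ and of a point $f\in[p,c]$. Then
$$
d(c,f)+d(f,p)=d(c,p)\leq d(c,e)\leq d(c,f)+2D.
$$
Hence $d(f,p)\leq 2D$ and $d(m,p)\leq 3D$.
\end{proof}

\begin{lemma}\label{key:lemma}
The width $D$ of any right triangle satisfies
$$
D\leq \Omega_X(14D)+\Omega_X(16D).
$$
\end{lemma}

\begin{proof}
Let $\D(a,p,c)$ be the triangle, let $L=[a,p]\cup[p,c]$, and take $x\in[a,c]$ with $d(x,L)=D$ (see Figure~\ref{fig}). The function $d(x,\cdot)-d(\cdot,L)$ equals $-D$ at $x$ and is at least $D$ at $a$ and at $c$. So $x$ lies on a subsegment $[u,v]\subseteq[a,c]$ such that
$$
d(x,u)=D+d(u,L),\qquad d(x,v)=D+d(v,L).
$$
Let $u',v'$ be points of $L$ closest to $u,v$ respectively. Then $d(u,u')\leq D$, $d(v,v')\leq D$ and $d(u,v)\leq 4D$. Moreover, by the triangle inequality, $[u,u']$ and $[v,v']$ are at distance at least $D$ from $x$.

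Put $q=u'$ if $u'$ and $v'$ lie on a common leg, and $q=p$ otherwise. In either case we can choose $[u',q]$ and $[q,v']$ inside $L$, so the path
$$
\gamma=[u,u']\cup[u',q]\cup[q,v']\cup[v',v]
$$
satisfies $d(x,\gamma)\geq D$. We also have $d(q,[u,v])\leq 3D$: this is clear in the first case, and is Lemma~\ref{corner:lemma} in the second. Since $d(u,v)\leq 4D$, it follows that
\begin{equation}\label{apex:eq}
d(u,q)\leq 7D,\qquad d(v,q)\leq 7D,\qquad d(u,q)+d(v,q)\leq 10D.
\end{equation}

Now join $q$ to $u$ and to $v$. By~\eqref{apex:eq}, the triangle $\D(u,v,q)$ has perimeter at most $14D$, while $\D(u,u',q)$ and $\D(v,v',q)$ have perimeter at most $2(7D+D)=16D$. Thus $x$ is within $\Omega_X(14D)$ of $[u,q]\cup[v,q]$, and every point of $[u,q]\cup[v,q]$ is within $\Omega_X(16D)$ of $\gamma$. Therefore
$D\leq d(x,\gamma)\leq\Omega_X(14D)+\Omega_X(16D)$.
\end{proof}

\begin{figure}[ht]
\centering
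\begin{tikzpicture}[scale=0.9]
\coordinate (a) at (0,0);
\coordinate (c) at (10,0);
\coordinate (p) at (5.4,-2.4);
\coordinate (u) at (3.2,0);
\coordinate (x) at (5.2,0);
\coordinate (v) at (7.2,0);
\coordinate (uu) at (2.7,-1.2);
\coordinate (vv) at (7.7,-1.2);
\draw (a)--(c)--(p)--cycle;
\draw[dashed] (u)--(p)--(v);
\draw[very thick] (u)--(uu)--(p)--(vv)--(v);
\foreach \z in {a,c,p,u,x,v,uu,vv} \fill (\z) circle (1.8pt);
\node[left] at (a) {$a$};
\node[right] at (c) {$c$};
\node[below] at (p) {$q=p$};
\node[above] at (u) {$u$};
\node[above] at (x) {$x$};
\node[above] at (v) {$v$};
\node[below left] at (uu) {$u'$};
\node[below right] at (vv) {$v'$};
\end{tikzpicture}
\caption{Lemma~\ref{key:lemma} when $u'$ and $v'$ lie on different legs. The thick path is $\gamma$.}
\label{fig}
\end{figure}

\begin{lemma}\label{reduction:lemma}
If every right triangle in $X$ has width at most $K$, then $X$ is $4K$-hyperbolic.
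\end{lemma}

\begin{proof}
Given a triangle $\D(a,b,c)$, let $p$ be a point of $[a,b]$ closest to $c$, and let $p'$ be a point of $[a,c]$ closest to $p$. Take $[a,p],[p,b]\subseteq[a,b]$ and $[a,p']\subseteq[a,c]$. The triangle $\D(a,p,c)$ is right, and Lemma~\ref{corner:lemma} applied to its hypotenuse $[a,c]$ gives $d(p,p')\leq 3K$. The triangle $\D(a,p',p)$ is also right, with hypotenuse $[a,p]$, so
$$
[a,p]\subseteq N_K([a,p']\cup[p',p])\subseteq N_{4K}([a,c]).
$$
Exchanging $a$ and $b$ we get $[p,b]\subseteq N_{4K}([b,c])$. Hence $[a,b]\subseteq N_{4K}([a,c]\cup[b,c])$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:teo}]
If $X$ is hyperbolic, then $\Omega_X$ is bounded and the upper limit is $0$. Conversely, if the upper limit is less than $1/30$, there is $T\geq 0$ such that $\Omega_X(t)<t/30$ for all $t>T$. For any such $T$, a right triangle of width $D>T/14$ would give, by Lemma~\ref{key:lemma},
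$$
D<\frac{14D}{30}+\frac{16D}{30}=D,
$$
which is absurd. So Lemma~\ref{reduction:lemma} applies with $K=T/14$, and $X$ is $(2T/7)$-hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tree:teo}]
For a real tree we have $\Omega_X=0$. The converse is the case $T=0$ of Theorem~\ref{main:teo}.
\end{proof}

\section{Characterizing hyperbolic spaces by detours}\label{detour:sec}

\begin{proof}[Proof of Theorem~\ref{detour:teo}]
If $X$ is hyperbolic, then $G_X(t)/t\to\infty$ by the easy direction of Bonk's theorem. Conversely, suppose that $G_X(t)>14t$ for all $t>K$, where $K\geq0$. If a right triangle has width $D>0$, the path $\gamma$ from the proof of Lemma~\ref{key:lemma} is a $D$-detour. By~\eqref{apex:eq}, its length is at most
$$
2d(u,u')+d(u,q)+d(v,q)+2d(v,v')\leq 14D.
$$
So $G_X(D)\leq 14D$, which forces $D\leq K$. By Lemma~\ref{reduction:lemma}, $X$ is $4K$-hyperbolic.
\end{proof}

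\end{document}
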